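\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper, centering, scale=0.75]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[breaklinks,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The degree formula for Kazdan-Warner equations on a graph]{A short proof of the degree formula for Kazdan-Warner equations on a connected finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sun and Wang established an a priori bound for the Kazdan-Warner equation on a connected finite graph and determined its Brouwer degree. We give a short, self-contained proof of both theorems. One linear homotopy moves both coefficients of the equation to a single vertex, after which the equation can be solved by inspection. The solutions along this homotopy are controlled by one pointwise inequality and the integrated equation. The positive, flat and negative cases are treated together.
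\end{abstract}

\maketitle

\section{Introduction}

The problem of prescribing the Gaussian curvature of a closed Riemann surface led Kazdan and Warner \cite{KW} to the equation
\begin{align*}
-\Delta u=he^{u}-f
\end{align*}
with given functions $h$ and $f$. The degree theory of its mean field form rests on the blow-up analysis of Brezis and Merle \cite{BM} and Li \cite{Li}. Chen and Lin \cite{CL} expressed the degree in terms of the Euler number of the surface.

This paper concerns the discrete equation
\begin{align}\label{eq:KW}
-\Delta u(x)=h(x)e^{u(x)}-c,\quad x\in V,
\end{align}
where $G=(V,E)$ is a connected finite graph, $h:V\to\mathbb{R}$ and $c\in\mathbb{R}$. Grigor'yan, Lin and Yang \cite[Theorems 1--4]{GLY} showed that \eqref{eq:KW} is solvable in each of the following situations:
\begin{itemize}
\item $c>0$ and $\max_Vh>0$;
\item $c=0$ and $\int_Vh\dif\mu<0<\max_Vh$;
\item $c<0$, $h\leq0$ and $h\not\equiv0$.
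\end{itemize}
When $c<0$ and $\int_Vh\dif\mu<0<\max_Vh$, solvability depends on the size of $c$; see \cite{GLY}, Ge \cite{Ge}, and Liu and Yang \cite{LY}.

Sun and Wang \cite[Theorems 2.1 and 2.3]{SW} bounded the solutions of \eqref{eq:KW} and computed the Brouwer degree. Their bound comes from an alternative of Brezis-Merle type, which is derived from Kato's inequality and an elliptic estimate. They find the degree by separate homotopies in the different cases. For $c>0$ they pass to a smaller graph by a Schur complement and then prove a uniqueness theorem for small $c$. Sun \cite[Appendix A]{Sun} returned to the formula, again case by case. The work closest to ours is that of Hua, Sun and Wang \cite{HSW}, who allow any polynomial in $e^u$. They sharpen the alternative by spreading a bound along the edges from a minimum point. This allows them to concentrate $h$ at one vertex, and they then reduce $G$ to a graph with two vertices. Kato's inequality, the elliptic estimate, the Schur complement and the separate homotopies remain part of their proof.

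We prove the two theorems of Sun and Wang without these four ingredients and without a blow-up alternative. Two observations make this possible.
\begin{itemize}
\item Written in terms of $w=u-\min_Vu$ and divided by $e^{w}$, the equation yields the pointwise inequality \eqref{eq:key}. It bounds $\min_Vu$ from above if $h$ is positive somewhere, and it turns any upper bound for $\min_Vu$ into a bound for $w$. No lower bound for $u$ is needed beforehand. Supplying such a bound was the role of Kato's inequality in \cite{SW,HSW}.
\item The constant $c$ can be moved to the same vertex as $h$, even when $c=0$. The resulting equation, on the original graph, has either no solution or only the solution $u\equiv0$.
\end{itemize}
Several ideas are borrowed. Spreading a bound from a minimum point and concentrating $h$ at a vertex come from \cite{HSW}. Inequality \eqref{eq:key} is a variant of Sun's Harnack inequality for $\max_Vu-u$ \cite[Lemma 3.3]{Sun}. The use of a vertex where $h>0$, and the limit argument that excludes $u\to-\infty$, go back to \cite[Section 4]{SW}.

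Section \ref{sec:main} fixes the notation and states the two theorems. Section \ref{sec:pre} contains the pointwise inequality. The bound is proved in Section \ref{sec:estimate} and the degree formula in Section \ref{sec:degree}. Section \ref{sec:existence} records the immediate consequences for solvability. The letter $C$ stands for positive constants, possibly different from line to line, which depend only on $h$, $c$ and the weighted graph.

\section{Settings and Main results}\label{sec:main}

We fix a connected finite graph $G=(V,E)$, a vertex measure $\mu:V\to(0,\infty)$, and weights $\omega_{xy}=\omega_{yx}\geq0$ which are positive exactly when $xy\in E$. Let $V^{\mathbb{R}}$ be the space of real functions on $V$. For $u\in V^{\mathbb{R}}$ put $u^{\pm}=\max\set{\pm u,0}$ and
\begin{align*}
\Delta u(x)=\frac{1}{\mu_x}\sum_{y\in V}\omega_{xy}\left(u(y)-u(x)\right),\qquad \int_Vu\dif\mu=\sum_{x\in V}u(x)\mu_x.
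\end{align*}
To $h,f\in V^{\mathbb{R}}$ we attach the map
\begin{align*}
F_{h,f}:V^{\mathbb{R}}\to V^{\mathbb{R}},\qquad F_{h,f}(u)=-\Delta u+f-he^{u}.
\end{align*}
The solutions of \eqref{eq:KW} are the zeros of $F_{h,c}$. The first theorem says that they form a bounded set.

\begin{theorem}[{\cite[Theorem 2.1]{SW}}]\label{main:a-priori}
Suppose that $h\in V^{\mathbb{R}}$ and $c\in\mathbb{R}$ satisfy one of the following conditions:
\begin{enumerate}[$1)$]
\item $c>0$ and $\max_Vh>0$;
\item $c=0$ and $\int_Vh\dif\mu<0<\max_Vh$;
\item $c<0$ and $\min_Vh<0$.
\end{enumerate}
Then $\max_V\abs{u}\leq C$ for all solutions $u$ of \eqref{eq:KW}, where $C=C(h,c,G,\omega,\mu)$.
\end{theorem}

Let $B_R=\set{u\in V^{\mathbb{R}}:\max_V\abs{u}<R}$. The Brouwer degree $\deg(F_{h,c},B_R,0)$ is thus defined for large $R$. The second theorem evaluates
\begin{align*}
d_{h,c}=\lim_{R\to+\infty}\deg\left(F_{h,c},B_R,0\right).
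\end{align*}

\begin{theorem}[{\cite[Theorem 2.3]{SW}}]\label{main:degree}
Under the hypotheses of Theorem \ref{main:a-priori},
\begin{align*}
d_{h,c}=\begin{cases}
-1,&c\geq0;\\
1,&c<0\ \text{and}\ \max_Vh\leq0;\\
0,&c<0\ \text{and}\ \max_Vh>0.
\end{cases}
\end{align*}
\end{theorem}

The only results we quote are two basic properties of the degree (see Chang \cite[Chapter 3]{Chang}).
\begin{enumerate}
\item[(D1)] If $(t,u)\mapsto F_t(u)\in V^{\mathbb{R}}$ is continuous on $[0,1]\times\overline{B_R}$ and has no zero on $[0,1]\times\partial B_R$, then $\deg(F_0,B_R,0)=\deg(F_1,B_R,0)$.
\item[(D2)] If $F:V^{\mathbb{R}}\to V^{\mathbb{R}}$ is smooth, has no zero on $\partial B_R$, and has invertible differential at each zero in $B_R$, then $\deg(F,B_R,0)$ is the sum of $\sgn\det DF(u)$ over these zeros. An empty sum is $0$.
\end{enumerate}

\section{Preliminaries}\label{sec:pre}

The symmetry of $\omega$ gives Green's formula
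\begin{align}\label{eq:Green}
-\int_Vv\Delta u\dif\mu=\frac12\sum_{x,y\in V}\omega_{xy}\left(u(y)-u(x)\right)\left(v(y)-v(x)\right).
\end{align}
Taking $v=1$ and $v=u$, and using that $G$ is connected, we get
\begin{align}\label{eq:basic}
\int_V\Delta u\dif\mu=0,\qquad -\int_Vu\Delta u\dif\mu>0\quad\text{unless $u$ is constant}.
\end{align}
Put $\Lambda=\max_{x\in V}\mu_x^{-1}\sum_{y\in V}\omega_{xy}$.

\begin{lem}[Pointwise inequality]\label{lem:key}
Let $h,f\in V^{\mathbb{R}}$ and $F_{h,f}(u)=0$. Write $m=\min_Vu$ and $w=u-m\geq0$. Then
\begin{align}\label{eq:key}
h(x)e^{m}+\frac{e^{-w(x)}}{\mu_x}\sum_{y\in V}\omega_{xy}w(y)\leq f^+(x)+\Lambda,\quad x\in V.
\end{align}
\end{lem}

\begin{proof}
Since $\Delta u=\Delta w$, the equation at $x$ reads
\begin{align*}
h(x)e^{m}e^{w(x)}+\frac{1}{\mu_x}\sum_{y\in V}\omega_{xy}w(y)=f(x)+\frac{w(x)}{\mu_x}\sum_{y\in V}\omega_{xy}.
\end{align*}
Divide by $e^{w(x)}$, which is at least $\max\set{1,w(x)}$.
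\end{proof}

\section{A priori estimates}\label{sec:estimate}

Let $h$ and $c$ be as in Theorem \ref{main:a-priori}. Define two signs
\begin{align*}
a=\begin{cases}1,&\max_Vh>0,\\-1,&\max_Vh\leq0,\end{cases}\qquad
b=\begin{cases}1,&c\geq0,\\-1,&c<0.\end{cases}
\end{align*}
As $h\not\equiv0$, there is a vertex $x_0$ with $ah(x_0)>0$. Let $\delta$ be the function equal to $1$ at $x_0$ and to $0$ elsewhere. Our homotopy is
\begin{align*}
F_t=F_{h_t,f_t},\qquad h_t=(1-t)h+ta\delta,\qquad f_t=(1-t)c+tb\delta,\qquad t\in[0,1].
\end{align*}
Since $F_0=F_{h,c}$, Theorem \ref{main:a-priori} is the case $t=0$ of the next statement.

\begin{theorem}\label{thm:homotopy}
If $t\in[0,1]$ and $F_t(u)=0$, then $\max_V\abs{u}\leq C$.
\end{theorem}

\begin{proof}
The functions $h_t$ and $f_t$ are bounded uniformly in $t$, and
\begin{align*}
ah_t(x_0)\geq\min\set{\abs{h(x_0)},1}>0.
\end{align*}
Write $u=m+w$ as in Lemma \ref{lem:key}. We use \eqref{eq:key} for $h_t,f_t$, and the integrated equation
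\begin{align}\label{eq:int}
e^{m}\int_Vh_te^{w}\dif\mu=\int_Vf_t\dif\mu.
\end{align}

\emph{Step 1: $m\leq C$.} If $a=1$, then \eqref{eq:key} at $x_0$ gives $h_t(x_0)e^m\leq C$. If $a=-1$, then $h_t\leq0$, and \eqref{eq:int} gives $\abs{h_t(x_0)}e^m\leq C$.

\emph{Step 2: $w\leq C$.} By Step 1 we have $\abs{h_t}e^m\leq C$, so \eqref{eq:key} gives
\begin{align*}
w(y)\leq Ce^{w(x)}\quad\text{whenever } xy\in E.
\end{align*}
The function $w$ vanishes at some vertex, and every vertex is joined to that one by a path with fewer than $\#V$ edges. Applying the inequality along the path, we obtain $w\leq C$.

\emph{Step 3: $m\geq-C$.} Otherwise there are zeros $m_n+w_n$ of $F_{t_n}$ with $m_n\to-\infty$. By Step 2, we may pass to a subsequence such that $t_n\to t$ and $w_n\to w$. In the limit the equation becomes $\Delta w=f_t$. Hence
\begin{align*}
0=b\int_Vf_t\dif\mu=(1-t)\abs{c}\int_V1\dif\mu+t\mu_{x_0},
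\end{align*}
which forces $t=0$ and $c=0$. Now $\Delta w=0$ and $\min_Vw=0$, so $w\equiv0$ by \eqref{eq:basic}. Moreover $f_{t_n}=t_n\delta\geq0$, and \eqref{eq:int} gives
\begin{align*}
\int_Vh\dif\mu=\lim_{n\to\infty}\int_Vh_{t_n}e^{w_n}\dif\mu\geq0.
\end{align*}
This contradicts condition $2)$ of Theorem \ref{main:a-priori}.
\end{proof}

\section{Brouwer degree}\label{sec:degree}

\begin{proof}[Proof of Theorem \ref{main:degree}]
By Theorem \ref{thm:homotopy} and (D1), for all large $R$ the map $F_{h,c}$ has the same degree on $B_R$ as
\begin{align*}
F_1(u)=-\Delta u+\left(b-ae^{u(x_0)}\right)\delta.
\end{align*}
Integrating $F_1(u)=0$ gives $ae^{u(x_0)}=b$, and then $\Delta u=0$.

If $a\neq b$, there is therefore no zero, and $d_{h,c}=0$.

If $a=b$, the only zero is $u\equiv0$, and $DF_1(0)=-\Delta-a\diag(\delta)$. The function
\begin{align*}
q(s)=\det\left(-\Delta+s\diag(\delta)\right)
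\end{align*}
is affine, because $s$ occurs in only one entry of the matrix. We have $q(0)=0$ since $\Delta1=0$. We have $q(1)>0$ since, by \eqref{eq:Green} and \eqref{eq:basic}, the operator $-\Delta+\diag(\delta)$ is self-adjoint and positive definite for the inner product $\int_Vuv\dif\mu$. Thus $q(-a)=-aq(1)$ has sign $-a$, and (D2) gives $d_{h,c}=-a$.

The three cases of the theorem are $(a,b)=(1,1)$, $(-1,-1)$ and $(1,-1)$, in this order.
\end{proof}

\begin{rem}
The same proof gives both theorems for the $p$-th Kazdan-Warner equation studied by Ge \cite{Gep}, where $p>1$ and the constants also depend on $p$. Put $\varphi_t(s)=(1-t)\abs{s}^{p-1}\sgn s+ts$, and replace $\Delta$ in $F_t$ by
\begin{align*}
\Delta^{(t)}u(x)=\frac{1}{\mu_x}\sum_{y\in V}\omega_{xy}\varphi_t\left(u(y)-u(x)\right).
\end{align*}
Then $\Delta^{(0)}$ is the $p$-Laplacian, while $F_1$ is unchanged. Since $\varphi_t$ is odd and strictly increasing, \eqref{eq:basic} holds for $\Delta^{(t)}$, and for $w\geq0$,
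\begin{align*}
\varphi_t\left(w(y)-w(x)\right)\geq\varphi_t\left((w(y)-w(x))^+\right)-\varphi_t\left(w(x)\right).
\end{align*}
For $s\geq0$ we have $\min\set{s,s^{p-1}}\leq\varphi_t(s)\leq Ce^s$. By the upper bound, \eqref{eq:key} holds with $\varphi_t\left((w(y)-w(x))^+\right)$ in place of $w(y)$ and $C\Lambda$ in place of $\Lambda$. By the lower bound, a bound for $w(x)$ still gives a bound for $w(y)$ in Step 2. The other steps need no change.
\end{rem}

\section{Existence results}\label{sec:existence}

The degree formula recovers the three existence statements listed in the introduction.

\begin{cor}[cf. \cite{GLY,SW}]
Let $h$ and $c$ be as in Theorem \ref{main:a-priori}. If $c\geq0$ or $h\leq0$, then \eqref{eq:KW} has a solution.
\end{cor}

\begin{proof}
Here $d_{h,c}=\pm1$, whereas a map without zeros has degree $0$ by (D2).
\end{proof}

In the remaining case the degree vanishes, and Ge proved that there is no solution when $-c$ is large. Lemma \ref{lem:key} gives this with an explicit constant.

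\begin{cor}[cf. \cite{Ge,SW}]
If $c<0<\max_Vh$ and \eqref{eq:KW} has a solution, then
\begin{align*}
c\geq-\frac{\Lambda\max_Vh^-}{\max_Vh}.
\end{align*}
\end{cor}

\begin{proof}
Let $u$ be a solution and $m=\min_Vu$. At a minimum point of $u$ we have $\Delta u\geq0$, so $-c\leq e^m\max_Vh^-$. At a maximum point of $h$, inequality \eqref{eq:key} gives $e^m\max_Vh\leq\Lambda$.
\end{proof}

For the multiplicity results that follow from $d_{h,c}=0$ and the method of sub- and super-solutions, we refer to \cite[Section 6]{SW}.

\end{document}
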